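\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\operatorname{ind}}

\title[The almost linear H\'enon problem]{A short proof of the asymptotics\\ for the almost linear H\'enon problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Amadori's theorem on the profile, as $p\to1$, of the least energy nodal solutions with dihedral symmetry of the H\'enon problem in the disc. The blow-up analysis is replaced by the elementary inequalities $\Lambda\le\|U\|_\infty^{p-1}\le\Lambda^{(p+1)/(3-p)}$, valid for $1<p<3$, where $\Lambda$ is the second symmetric eigenvalue of the limit problem. They also yield the multiplicity of nonradial solutions. Her results on the profile and the Morse index of radial solutions, in any dimension, are given direct proofs as well.
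\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the behaviour, as $p$ decreases to $1$, of solutions to
\begin{equation}\label{H}
\begin{cases}
-\Delta u=|x|^\alpha|u|^{p-1}u&\text{in }B,\\
u=0&\text{on }\partial B.
\end{cases}
\end{equation}
Here $B$ is the unit ball of $\R^N$, $N\ge2$, and $\alpha\ge0$ is fixed. Solutions belong to $C^2(\overline B)$, as all weak solutions do when $p$ is subcritical.

The weight in \eqref{H} is known to break the symmetry of ground states \cite{SSW}. Nonradial nodal solutions in the disc have been found for large $p$ by minimizing in spaces of symmetric functions \cite{GI,AG}; see \cite{GY,CLZ} for recent work on nodal solutions in the disc. Near $p=1$ the Lane--Emden case $\alpha=0$ was studied in \cite{BBGV,Gr,GrT,GI}. The H\'enon case is due to Amadori \cite{A}, who showed that it is governed by the eigenvalue problem
\begin{equation}\label{L}
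\begin{cases}
-\Delta\omega=\mu|x|^\alpha\omega&\text{in }B,\\
\omega=0&\text{on }\partial B.
\end{cases}
\end{equation}
Theorems \ref{t:rad}--\ref{t:mult} below are the four theorems of \cite{A}, with the same numbering, and our contribution lies in their proofs. Our main target is Theorem \ref{t:main}, whose original proof is by far the longest.

Let $J_\nu$ be the Bessel function of the first kind and $z_i(\nu)$ its $i$-th positive zero. We put
\[
\gamma=\frac{2+\alpha}2,\qquad \nu_j=\frac{N-2+2j}{2+\alpha},\qquad
\mu_{j,i}=\big(\gamma\,z_i(\nu_j)\big)^2\qquad(j\ge0,\ i\ge1).
\]
A sign $\pm$ in a limit is allowed to depend on $p$. We begin with radial solutions.

\begin{theorem}\label{t:rad}
Let $u_p$ be a radial solution to \eqref{H} with $m$ nodal zones and nodal radii $r_{1,p}<\dots<r_{m,p}=1$. Write $z_i=z_i(\nu_0)$. As $p\to1$,
\begin{gather*}
\|u_p\|_\infty^{\frac{p-1}2}\to\gamma z_m,\qquad r_{i,p}\to(z_i/z_m)^{1/\gamma},\\
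\frac{u_p(x)}{\|u_p\|_\infty}\to\pm\,\Gamma(\nu_0+1)\Big(\frac2{z_m}\Big)^{\nu_0}|x|^{-\frac{N-2}2}J_{\nu_0}(z_m|x|^\gamma)\quad\text{in }C^2(\overline B).
\end{gather*}
\end{theorem}

The constant in the last line is forced by the value $\pm1$ at the origin. For $N\ge3$ it corrects the one printed in the arXiv version of \cite{A}.

The Morse index $\ind(u)$ is the largest dimension of a subspace of $H^1_0(B)$ on which
\[
Q_u(w)=\int_B\big(|\nabla w|^2-p|x|^\alpha|u|^{p-1}w^2\big)
\]
is negative definite. Let $N_j$ be the dimension of the space of spherical harmonics of degree $j$. For $1\le i<m$ define $\beta_i>\nu_0$ and $k_i>0$ by
\[
z_i(\beta_i)=z_m(\nu_0),\qquad k_i=\frac{(2+\alpha)\beta_i-N}2+1 .
\]

\begin{theorem}\label{t:morse}
Let $u_p$ be as in Theorem \ref{t:rad}. For $p$ close to $1$,
\[
d\le\ind(u_p)\le d+\sum_{\ell\,:\,k_\ell\in\N}N_{k_\ell},\qquad\text{where}\quad
d=1+\sum_{i=1}^{m-1}\sum_{j=0}^{\lceil k_i-1\rceil}N_j .
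\]
In particular $\ind(u_p)=d$ unless $\alpha=(2n+N-2)/\beta_\ell-2$ for some $\ell<m$ and $n\in\N$.
\end{theorem}

Now let $N=2$ and $n\ge1$. A function is \emph{$n$-invariant} if it is even and $2\pi/n$-periodic in the polar angle $\theta$, and $H^1_{0,n}$ is the space of $n$-invariant functions in $H^1_0(B)$. With $v^\pm=\max\{\pm v,0\}$, the energy and the nodal Nehari set are
\begin{gather*}
\mathcal E_p(v)=\frac12\int_B|\nabla v|^2-\frac1{p+1}\int_B|x|^\alpha|v|^{p+1},\\
\mathcal N_{p,n}=\Big\{v\in H^1_{0,n}:\ v^\pm\ne0,\ \int_B|\nabla v^\pm|^2=\int_B|x|^\alpha(v^\pm)^{p+1}\Big\}.
\end{gather*}
For every $p>1$ the minimum of $\mathcal E_p$ on $\mathcal N_{p,n}$ is attained at a solution to \eqref{H}. This is the standard construction of \cite{CCN,BW}, performed in spaces of invariant functions in \cite{GI,AG}. As in \cite{A} we take it as known, and we denote by $U_{p,n}$ any such \emph{least energy $n$-invariant nodal solution}. Let $\beta\approx2.305$ be defined by $z_1(\beta)=z_2(0)$.

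\begin{theorem}\label{t:main}
Let $N=2$ and $p\to1$. If $n<\gamma\beta$, then
\[
\|U_{p,n}\|_\infty^{p-1}\to\big(\gamma z_1(n/\gamma)\big)^2,\qquad
\frac{U_{p,n}}{\|U_{p,n}\|_\infty}\to\pm\frac{J_{n/\gamma}\big(z_1(n/\gamma)\,r^\gamma\big)}{\|J_{n/\gamma}\|_\infty}\cos n\theta .
\]
If $n>\gamma\beta$, then
\[
\|U_{p,n}\|_\infty^{p-1}\to\big(\gamma z_2(0)\big)^2,\qquad
\frac{U_{p,n}}{\|U_{p,n}\|_\infty}\to\pm J_0\big(z_2(0)\,r^\gamma\big).
\]
In both cases the functions converge in $C^2(\overline B)$.
\end{theorem}

\begin{theorem}\label{t:mult}
Let $N=2$. There is $\bar p=\bar p(\alpha)>1$ such that for $1<p<\bar p$ problem \eqref{H} has at least $\lceil\gamma\beta-1\rceil$ nonradial nodal solutions, no two of which are related by rotations, reflections or a change of sign.
\end{theorem}

The difficulty in Theorem \ref{t:main} is to control $\|U_{p,n}\|_\infty^{p-1}$. In \cite{A}, following \cite{GI}, this quantity is bounded by a blow-up in a circular sector, which uses the symmetric Morse index and distinguishes several cases according to where the maximum points accumulate. Its limit is identified by a further argument. We do both things at once by proving that
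\begin{equation}\label{key}
\Lambda_n\ \le\ \|U_{p,n}\|_\infty^{p-1}\ \le\ \Lambda_n^{\frac{p+1}{3-p}}\qquad\text{for }1<p<3,
\end{equation}
where $\Lambda_n$ is the second eigenvalue of \eqref{L} in $H^1_{0,n}$. The proof uses two test functions, H\"older's inequality and the Green function of the disc.

The closest earlier argument is the variational one of Bonheure, Bouchez, Grumiau and Van Schaftingen \cite{BBGV}, see also \cite{GrT}, which treats $\alpha=0$ without symmetry constraints. Both test functions come from this line of work. One is a combination of the positive and negative parts of the solution that is orthogonal to the first eigenfunction. The other is a second eigenfunction projected on the Nehari set, and it appears in \cite{A} too. In \cite{BBGV} the solutions are divided by the $(p-1)$-th root of the eigenvalue and studied in $H^1_0$, where one has to bound them and then, by interpolation and Sobolev inequalities, to keep them away from zero. We work with the sup norm throughout. The lower bound then becomes a single line, the limit cannot vanish, and the upper bound needs no expansion in $p$ and no bootstrap.

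For Theorem \ref{t:rad} we use the classical reduction by scaling to one initial value problem (see \cite{NN}). For Theorem \ref{t:morse} we compare $Q_{u_p}$ directly with \eqref{L}, so the singular Sturm--Liouville theory on which \cite{A} relies is not needed. Section \ref{s:lin} recalls the spectrum of \eqref{L}, Section \ref{s:rad} deals with radial solutions, and Section \ref{s:inv} with $n$-invariant ones. The proofs of Theorems \ref{t:main} and \ref{t:mult} do not depend on Section \ref{s:rad}.

\section{Preliminaries on the limit problem}\label{s:lin}

We write $f_p(s)=|s|^{p-1}s$. Since $0\le s-s^p\le(p-1)s\log(1/s)$ for $0<s\le1$,
\begin{equation}\label{fp}
|f_p(s)-s|\le p-1\qquad\text{for }|s|\le1 .
\end{equation}
We need the following classical facts for $\nu\ge0$ \cite[Chapter XV]{W}. The positive zeros of $J_\nu$ are simple and form an unbounded sequence. Each $z_i(\nu)$ is continuous, strictly increasing and unbounded in $\nu$, so that $\beta_i$ and $\beta$ are well defined. The maximum $\|J_\nu\|_\infty$ of $|J_\nu|$ on $[0,\infty)$ is attained in $[0,z_1(\nu)]$.

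By compactness of the embedding in $L^2(B)$, the space $H^1_0(B)$ has a basis of eigenfunctions of \eqref{L}, which belong to $C^2(\overline B)$. It is orthogonal both for $\int_B\nabla v\cdot\nabla w$ and for $\int_B|x|^\alpha vw$, and $\perp$ will refer to the latter product. The basis is found by the usual separation of variables, as in \cite{A}.

\begin{lemma}\label{l:spec}
The eigenvalues of \eqref{L} are the numbers $\mu_{j,i}$. The eigenspace of $\mu$ is spanned by the functions
\begin{equation}\label{eig}
|x|^{-\frac{N-2}2}J_{\nu_j}\big(z_i(\nu_j)|x|^\gamma\big)\,Y(x/|x|),
\end{equation}
where $\mu_{j,i}=\mu$ and $Y$ is a spherical harmonic of degree $j$.
\end{lemma}

\begin{proof}
The coefficient $\psi(r)$ of an eigenfunction along $Y$ is bounded and solves
\[
\psi''+\frac{N-1}r\psi'+\Big(\mu r^\alpha-\frac{j(N-2+j)}{r^2}\Big)\psi=0,\qquad\psi(1)=0 .
\]
If $\psi(r)=r^{-(N-2)/2}y(\sqrt\mu\,r^\gamma/\gamma)$, then $y$ solves Bessel's equation of order $\nu_j$ and is bounded near $0$. Hence $y$ is a multiple of $J_{\nu_j}$, and $\psi\ne0$ forces $\sqrt\mu/\gamma=z_i(\nu_j)$ for some $i$. Conversely, \eqref{eig} is a harmonic polynomial times an entire function of $|x|^{2+\alpha}$. So it lies in $C^2(\overline B)$, and it solves \eqref{L} by the same computation.
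\end{proof}

For $N=2$ it follows that a basis of $H^1_{0,n}$ is given by
\begin{equation}\label{basis}
\omega_{j,i}=J_{j/\gamma}\big(z_i(j/\gamma)\,r^\gamma\big)\cos j\theta,\qquad j=0,n,2n,\dots,\quad i\ge1 .
\end{equation}
As $\mu_{j,i}$ is strictly increasing in each index, the first eigenvalue in this space is $\mu_{0,1}$, with $\omega_{0,1}>0$, and the second is
\begin{equation}\label{Lambda}
\Lambda_n=\min\{\mu_{n,1},\mu_{0,2}\}=
\begin{cases}\mu_{n,1}&\text{if }n\le\gamma\beta,\\ \mu_{0,2}&\text{if }n\ge\gamma\beta.\end{cases}
\end{equation}
Its eigenspace in $H^1_{0,n}$ is $\R\,\omega_{n,1}$ if $n<\gamma\beta$, and $\R\,\omega_{0,2}$ if $n>\gamma\beta$.

\section{Radial solutions}\label{s:rad}

For $p\ge1$ let $V_p$ be the radial solution of $-\Delta V=|x|^\alpha f_p(V)$ with $V(0)=1$. Equivalently,
\begin{equation}\label{ivp}
V_p(0)=1,\qquad V_p'(r)=-r^{1-N}\int_0^rs^{N-1+\alpha}f_p(V_p(s))\,ds .
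\end{equation}
One integration turns \eqref{ivp} into a Volterra equation with kernel between $0$ and $r^{1+\alpha}$, which has a unique local solution because $f_p$ is locally Lipschitz. The function
\[
\frac{(V_p')^2}{2r^\alpha}+\frac{|V_p|^{p+1}}{p+1}
\]
tends to $1/(p+1)$ as $r\to0$ and has derivative $-(N-1+\frac\alpha2)r^{-1-\alpha}(V_p')^2\le0$. Thus $V_p$ is global and $|V_p|\le1$. Its zeros are simple by uniqueness, and we call them $\rho_1(p)<\rho_2(p)<\cdots$. The substitution used in Lemma \ref{l:spec} gives
\[
V_1(r)=\Gamma(\nu_0+1)(2/t)^{\nu_0}J_{\nu_0}(t)\quad\text{with }t=r^\gamma/\gamma,\qquad
\rho_i(1)=(\gamma z_i)^{1/\gamma}.
\]

\begin{proof}[Proof of Theorem \ref{t:rad}]
By uniqueness $u_p(0)\ne0$, and scaling gives
\begin{equation}\label{scal}
u_p(x)=u_p(0)\,V_p\big(\rho_m(p)|x|\big),\qquad
\|u_p\|_\infty^{p-1}=|u_p(0)|^{p-1}=\rho_m(p)^{2+\alpha}.
\end{equation}
In particular $r_{i,p}=\rho_i(p)/\rho_m(p)$. For $0\le r\le R$, the Volterra equation and \eqref{fp} yield
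\[
|V_p(r)-V_1(r)|\le R^{1+\alpha}\int_0^r\big(p-1+|V_p(s)-V_1(s)|\big)\,ds ,
\]
so $V_p\to V_1$ uniformly on $[0,R]$ by Gronwall's lemma. Then $V_p'/r$ converges uniformly by \eqref{ivp}, and so does $V_p''=-(N-1)V_p'/r-r^\alpha f_p(V_p)$. Hence $V_p(|x|)\to V_1(|x|)$ in $C^2_{\rm loc}(\R^N)$. Since the zeros of $V_1$ are simple, $\rho_i(p)\to\rho_i(1)$ for each $i$. All the claims follow from \eqref{scal}.
\end{proof}

\subsection{The Morse index}
The eigenfunctions of \eqref{L} below the level $\mu_{0,m}$ supply all but one of the $d$ negative directions, and the solution itself supplies the last.

\begin{proof}[Proof of Theorem \ref{t:morse}]
Put $\mu=\mu_{0,m}$ and $a_p=|u_p|^{p-1}$. By Theorem \ref{t:rad}, $\|a_p\|_\infty\to\mu$ and $a_p\to\mu$ almost everywhere. Let $E^0$ be the eigenspace of $\mu$ in \eqref{L}, let $E^-$ be the sum of the eigenspaces of the smaller eigenvalues, and let $\mu'$ be the first eigenvalue above $\mu$.

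If $w\perp E^-\oplus E^0$ and $p$ is close to $1$, then
\[
Q_{u_p}(w)\ge\big(\mu'-p\|a_p\|_\infty\big)\int_B|x|^\alpha w^2\ge0 .
\]
Therefore $\ind(u_p)\le\dim E^-+\dim E^0$.

Next consider $q_p(w)=\int_B(|\nabla w|^2-|x|^\alpha a_pw^2)$. On the finite dimensional space $E^-$ these forms converge, by dominated convergence, to a negative definite form. So they are negative definite there for $p$ close to $1$. Equation \eqref{H} says that $q_p(w+tu_p)=q_p(w)$ for all $w$ and $t$. Hence $u_p\notin E^-$ and $q_p\le0$ on $E^-\oplus\R u_p$. On this space
\[
Q_{u_p}(w)=q_p(w)-(p-1)\int_B|x|^\alpha a_pw^2<0\qquad\text{for }w\ne0,
\]
and so $\ind(u_p)\ge\dim E^-+1$.

It remains to count. For $i\ge m$ we have $\mu_{j,i}>\mu$ unless $(j,i)=(0,m)$. For $i<m$ the difference $\mu_{j,i}-\mu$ has the sign of $\nu_j-\beta_i$, which is that of $j-k_i$. By Lemma \ref{l:spec}, $\dim E^-=d-1$ and $\dim E^0=1+\sum_{\ell:\,k_\ell\in\N}N_{k_\ell}$.
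\end{proof}

\section{$n$-invariant solutions}\label{s:inv}

In this section $N=2$.

\subsection{The estimate and the asymptotic profile}
The next proposition is \eqref{key}. Its first part holds without minimality.

\begin{proposition}\label{p:key}
Let $U\in H^1_{0,n}$ be a sign-changing solution to \eqref{H} and let $M=\|U\|_\infty$. Then $M^{p-1}\ge\Lambda_n$. If moreover $U=U_{p,n}$ and $p<3$, then $M^{p-1}\le\Lambda_n^{(p+1)/(3-p)}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the lower bound.} Choose $w=aU^++bU^-\ne0$ with $w\perp\omega_{0,1}$. Testing \eqref{H} with $U^+$ and $U^-$ gives the equality in
\[
\Lambda_n\int_B|x|^\alpha w^2\le\int_B|\nabla w|^2=\int_B|x|^\alpha|U|^{p-1}w^2\le M^{p-1}\int_B|x|^\alpha w^2 .
\]

\emph{Step 2: the energy.} Let $\omega\in H^1_{0,n}$ be an eigenfunction for $\Lambda_n$. It changes sign, being orthogonal to $\omega_{0,1}$. Since $p>1$, there are $s,t>0$ such that $\phi=s\omega^+-t\omega^-\in\mathcal N_{p,n}$. Put $D=\int_B|x|^\alpha|\phi|^{p+1}$. We test \eqref{L} with $\omega^\pm$ and apply H\"older's inequality, noting that $\int_B|x|^\alpha\le\pi$:
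\[
D=\int_B|\nabla\phi|^2=\Lambda_n\int_B|x|^\alpha\phi^2\le\Lambda_n\,\pi^{\frac{p-1}{p+1}}D^{\frac2{p+1}} .
\]
On $\mathcal N_{p,n}$ we have $\mathcal E_p(v)=(\frac12-\frac1{p+1})\int_B|x|^\alpha|v|^{p+1}$, so the minimality of $U=U_{p,n}$ gives
\begin{equation}\label{energy}
\int_B|x|^\alpha|U|^{p+1}\le D\le\pi\Lambda_n^{\frac{p+1}{p-1}} .
\end{equation}

\emph{Step 3: the upper bound.} In complex notation, the Green function of the disc satisfies
\[
0\le G(x,y)=\frac1{2\pi}\log\frac{|1-x\bar y|}{|x-y|}\le\frac1{2\pi}\log\frac2{|x-y|},
\]
whence $\int_BG(x,y)^2dy\le\frac1{2\pi}\int_0^2r\log^2(2/r)\,dr=\frac1{2\pi}$. Now apply the Cauchy--Schwarz inequality to $U(x)=\int_BG(x,y)|y|^\alpha f_p(U(y))\,dy$ and use \eqref{energy}:
\[
M^2\le\frac1{2\pi}\int_B|y|^{2\alpha}|U|^{2p}\le\frac{M^{p-1}}{2\pi}\int_B|y|^\alpha|U|^{p+1}\le M^{p-1}\Lambda_n^{\frac{p+1}{p-1}} .
\]
Thus $M^{3-p}\le\Lambda_n^{(p+1)/(p-1)}$, and we raise this to the power $(p-1)/(3-p)$.
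\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $M_p=\|U_{p,n}\|_\infty$. By \eqref{key}, $M_p^{p-1}\to\Lambda_n$. The functions $v_p=U_{p,n}/M_p$ vanish on $\partial B$ and satisfy
\[
-\Delta v_p=M_p^{p-1}|x|^\alpha f_p(v_p),\qquad\|v_p\|_\infty=1 .
\]
For $1<p\le2$ the right hand side is uniformly bounded, so the $v_p$ are bounded in $C^1(\overline B)$. The right hand side is then bounded in a H\"older norm, and the Schauder estimates \cite{GT} make the $v_p$ relatively compact in $C^2(\overline B)$. By \eqref{fp}, every limit point as $p\to1$ is an $n$-invariant solution of \eqref{L} with $\mu=\Lambda_n$ and with sup norm $1$. By \eqref{Lambda} and the sentence after it, the only such functions are $\pm\omega_{n,1}/\|J_{n/\gamma}\|_\infty$ when $n<\gamma\beta$, and $\pm\omega_{0,2}$ when $n>\gamma\beta$.
\end{proof}

\begin{remark}
If $n=\gamma\beta$, the same proof gives $M_p^{p-1}\to\mu_{n,1}=\mu_{0,2}$ and shows that the limit points of $v_p$ are combinations of $\omega_{n,1}$ and $\omega_{0,2}$. Like \cite{A}, we do not determine which ones occur. The blow-up argument of \cite{A} also bounds $\|u\|_\infty^{p-1}$ for arbitrary $n$-invariant solutions of bounded symmetric Morse index. We neither use nor reprove that auxiliary statement.
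\end{remark}

\subsection{Multiplicity and radial symmetry}
The estimate alone separates the solutions, and it does so on an explicit range of exponents.

\begin{proof}[Proof of Theorem \ref{t:mult}]
Let $K=\lceil\gamma\beta-1\rceil$, so that $K<\gamma\beta\le K+1$. By \eqref{Lambda} we have $\Lambda_1<\dots<\Lambda_{K+1}$. Choose $\bar p\in(1,3)$ such that
\[
\Lambda_n^{\frac{p+1}{3-p}}<\Lambda_{n+1}\qquad\text{for }1<p<\bar p,\quad n=1,\dots,K .
\]
For these $p$ and $n$, \eqref{key} places $\|U_{p,n}\|_\infty^{p-1}$ in $[\Lambda_n,\Lambda_{n+1})$. So $U_{p,1},\dots,U_{p,K}$ have different sup norms, and the sup norm is unchanged by rotations, reflections and changes of sign. None of them is radial, because a radial nodal solution $u$ belongs to $H^1_{0,K+1}$ and hence has $\|u\|_\infty^{p-1}\ge\Lambda_{K+1}$ by Proposition \ref{p:key}.
\end{proof}

Finally, \cite{A} (and \cite{GI} for $\alpha=0$) shows that the solutions above the threshold are radial, by means of a finer expansion of their norm. This too follows from \eqref{key}. We test the equation with the solution minus its mean, a device familiar from Neumann problems \cite{LNT}.

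\begin{proposition}
If $n>\gamma\beta$ and $p$ is close to $1$, then $U_{p,n}$ is the radial solution with two nodal zones, up to the sign.
\end{proposition}

\begin{proof}
Let $U=U_{p,n}$, let $\overline U(r)$ be its mean over $\theta$, and put $w=U-\overline U$. Then $w$ has mean zero on every circle centred at the origin, and its expansion in the basis \eqref{basis} involves only indices $j\ge n$. Therefore
\begin{align*}
\mu_{n,1}\int_B|x|^\alpha w^2&\le\int_B|\nabla w|^2=\int_B\nabla U\cdot\nabla w\\
&=\int_B|x|^\alpha\big(f_p(U)-f_p(\overline U)\big)w\le p\|U\|_\infty^{p-1}\int_B|x|^\alpha w^2 .
\end{align*}
Since $p\|U\|_\infty^{p-1}\to\mu_{0,2}<\mu_{n,1}$, we get $w=0$ for $p$ close to $1$. With three or more nodal zones, \eqref{scal} would give $\|U\|_\infty^{p-1}\ge\rho_3(p)^{2+\alpha}$, which tends to $\mu_{0,3}>\mu_{0,2}$. So $U$ has two nodal zones, and \eqref{scal} determines it up to the sign.
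\end{proof}

\end{document}
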